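\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ch}{\textnormal{Ch}}
\newcommand{\KF}{\mathcal{KF}}
\newcommand{\PI}{\mathcal{PI}_{\otimes}}
\newcommand{\Epur}{\mathcal{E}_{\otimes}}
\newcommand{\dwPI}{dw\widetilde{\mathcal{PI}}_{\otimes}}
\newcommand{\exPI}{ex\widetilde{\mathcal{PI}}_{\otimes}}
\newcommand{\homcomplex}{\mathit{Hom}}
\newcommand{\Stovicek}{\v{S}\v{t}ov\'{\i}\v{c}ek}

\begin{document}

\title[The right orthogonal to K-flat complexes of sheaves]{The right orthogonal to K-flat complexes of quasi-coherent sheaves: An elementary proof}
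\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\X$ be a quasi-compact and semiseparated scheme. A theorem of Estrada, Gillespie and Odaba\c{s}\i{} gives two complete cotorsion pairs of complexes of quasi-coherent sheaves on $\X$. One pairs the pure acyclic complexes with the complexes of $\otimes$-pure injectives, and the other pairs the K-flat complexes with the acyclic complexes of $\otimes$-pure injectives. We give a short proof of this theorem, including its affine case. Orthogonality comes from an induction on the size of a system of linear equations, and the approximations come from a countable tower of double character duals. The proof needs neither the small object argument nor the closure of an orthogonal class under direct limits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In~\cite{EGO23}, Estrada, Gillespie and Odaba\c{s}\i{} set out to extend a theorem of Emmanouil from rings to schemes. Emmanouil's theorem~\cite{Emm22} identifies the quotient of the homotopy category of modules by the K-flat complexes with the homotopy category of acyclic complexes of pure injectives; its formulation by cotorsion pairs is in~\cite{Gil23}. The extension, \cite[Theorem~6.6]{EGO23}, concerns quasi-coherent sheaves on a quasi-compact and semiseparated scheme $\X$, with purity defined by the tensor product. It says that the pure acyclic complexes and the K-flat complexes are the left halves of complete cotorsion pairs. The right halves are, respectively, all complexes of pure injectives and the acyclic ones. It also describes the pure, the K-flat and the usual derived category of $\X$ by complexes of pure injectives. Our purpose is to give a simpler proof of this whole statement, which is Theorem~\ref{theorem-main} below.

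The central point is that a chain map from a pure acyclic complex to a complex of pure injectives is null homotopic. For modules this is due to \Stovicek~\cite[Theorem~5.4]{Sto14}, and another proof was given by Bazzoni, Cort\'es-Izurdiaga and Estrada~\cite{BCE20}. For sheaves it also appears in earlier work of Hosseini~\cite{Hos15}, where it is stated for quasi-compact quasi-separated schemes. All of these proofs, like that of~\cite{EGO23}, show that a certain left orthogonal class is closed under direct limits. For this, one passes from directed systems to well-ordered ones and filters the kernel of $\bigoplus X_i \to \varinjlim X_i$. In~\cite{Hos15} and~\cite{EGO23} one then writes the terms of a \v{C}ech resolution as direct limits of contractible complexes. Completeness is a separate matter there, and rests on $\lambda$-pure subobjects and the small object argument for exact categories.

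We replace both parts. Section~\ref{sec-modules} starts from the observation that $\Hom_R(M,Y)$ is the complex of solutions in $Y$ of the linear equations presenting $M$. If $Y$ is pure acyclic, finite systems have acyclic solution complexes. If the components of $Y$ are also pure injective, algebraic compactness extends this to all systems, and so $Y$ is contractible (Proposition~\ref{prop-contractible}). This is the only transfinite argument in the paper. Next, a countable tower gives every complex of modules a pure acyclic precover (Proposition~\ref{prop-tower}). The tower serves twice: it yields the approximations for both cotorsion pairs, and it turns Proposition~\ref{prop-contractible} into \Stovicek's theorem.

Section~\ref{sec-sheaves} passes from rings to $\X$ in finitely many steps. The direct image from an open affine has a \emph{right} adjoint that preserves pure injectives. Thus the terms of the \v{C}ech resolution are handled by the affine case itself, with no need to write them as direct limits. The approximations are glued by one pullback for each member of an affine cover, following Efimov and Positselski~\cite[Lemma~A.1]{EP15}. In particular we do not need to know beforehand that $\X$ has enough flat sheaves.

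Finally, Section~\ref{sec-main} assembles the theorem. Beyond the basic language of sheaves and triangulated categories, the results quoted without proof are the five classical facts listed in Section~\ref{sec-purity}. The results of~\cite{EGO23} on general Grothendieck categories are neither used nor reproved.

\section{Purity for modules and sheaves}\label{sec-purity}

Throughout the paper $R$ is a commutative ring, and $\X$ is a quasi-compact scheme in which the intersection of any two open affines is affine. All sheaves are quasi-coherent. In this section $\class{G}$ is the category of $R$-modules or of sheaves on $\X$. Complexes are indexed homologically, $K(\class{G})$ is their homotopy category, and $\homcomplex(X,Y)$ is the total Hom complex, whose homology groups are the groups $\Hom_{K(\class{G})}(X,\Sigma^nY)$.

A short exact sequence in $\class{G}$ is \emph{pure} if each functor $M\otimes-$ keeps it exact. An object $I$ is \emph{pure injective} if $\Hom(-,I)$ is exact on pure sequences, and $\PI$ denotes the class of these objects.

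\begin{definition}
A complex $X$ is \emph{pure acyclic} if $C\otimes X$ is acyclic for every complex $C$, and \emph{K-flat} if this holds for every acyclic $C$. We write $\Epur$ and $\KF$ for these classes. We write $\dwPI$ for the class of complexes of pure injectives, and $\exPI$ for its acyclic members. From now on,
\[
(\class{A},\class{B}) \quad\text{stands for either}\quad (\Epur,\dwPI) \quad\text{or}\quad (\KF,\exPI).
\]
\end{definition}

Directly from the definition, $\class{A}$ is a thick subcategory of $K(\class{G})$. In particular it has the 2 out of 3 property for degreewise split short exact sequences. The class $\class{B}$ is closed under shifts, direct summands and degreewise split extensions.

Pure acyclicity can be tested on objects $C$ of $\class{G}$. Indeed, any complex $C$ is the ascending union of the bounded subcomplexes $C_n\to\cdots\to C_{-n+1}\to Z_{-n}C$, and a bounded complex is a finite degreewise split extension of its components. Since $\otimes$ is right exact, it follows that $X$ is pure acyclic if and only if all the sequences $0\to Z_nX\to X_n\to Z_{n-1}X\to0$ are pure exact. In that case $\Hom(X,I)$ is acyclic for each $I\in\PI$. Note also that a pure short exact sequence is just a pure acyclic complex with three terms.

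For a module $L$, let $L^+=\Hom_{\mathbb{Z}}(L,\mathbb{Q}/\mathbb{Z})$ and let $\delta : L\to L^{++}$ be evaluation. We use the following facts. For the first three see~\cite{War69} or~\cite[Chapters~6 and~7]{JL89}.

\begin{enumerate}
\item[(F1)] A short exact sequence of modules is pure if and only if $\Hom_R(M,-)$ keeps it exact for each finitely presented $M$. Hence a complex $X$ is pure acyclic if and only if $\Hom_R(M,X)$ is acyclic for each such $M$.
\item[(F2)] A pure injective module $I$ is algebraically compact. That is, a system of $R$-linear equations with constants in $I$, of any size and with finitely many unknowns in each equation, is solvable in $I$ if each finite subsystem is.
\item[(F3)] $L^+$ is pure injective, and $\delta$ is a pure monomorphism.
\item[(F4)] Every complex of modules $N$ admits a quasi-isomorphism $P\to N$ with $P$ K-flat~\cite{Spa88}.
\item[(F5)] If the maps in a tower $\cdots\to T^2\to T^1\to T^0$ of complexes of abelian groups are surjective and vanish on homology, then $\varprojlim T^k$ is acyclic. This is a case of the Milnor sequence~\cite[Theorem~3.5.8]{Wei94}.
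\end{enumerate}

\section{Complexes of pure injective modules}\label{sec-modules}

In this section all complexes are complexes of $R$-modules. The statement of the first result is due to \Stovicek~\cite[Corollary~5.5]{Sto14}. The recursion in our proof is a relative of the one in Eklof's lemma~\cite[Lemma~1]{ET01}, carried out one equation at a time.

\begin{proposition}\label{prop-contractible}
A pure acyclic complex $Y$ of pure injective modules is contractible.
\end{proposition}

\begin{proof}
It suffices to show that $\Hom_R(M,Y)$ is acyclic for every module $M$, because the case $M=Z_nY$ gives a section of $Y_{n+1}\to Z_nY$. So let $P$ be a free module. For a subset $S\subseteq P$, let $Y(S)=\Hom_R(P/\langle S\rangle,Y)$ be the subcomplex of $\Hom_R(P,Y)$ of maps vanishing on $S$. We prove that $Y(S)$ is acyclic by induction on $\kappa=|S|$. If $\kappa$ is finite, then $P/\langle S\rangle$ is the direct sum of a finitely presented module and a free one, and (F1) applies.

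Let $\kappa$ be infinite. Write $S=\{s_\beta \mid \beta<\kappa\}$ and $S_\alpha=\{s_\beta \mid \beta<\alpha\}$, so that $Y(S_\alpha)$ is acyclic for each $\alpha<\kappa$. Let $z$ be an $n$-cycle of $Y(S)$. Since $Y(\emptyset)$ is acyclic, $z=db$ for some $b : P\to Y_{n+1}$. We choose elements $y_\alpha\in Y_{n+2}$, for $\alpha<\kappa$, by recursion so that
\begin{enumerate}
\item[(a)] $dy_\alpha=b(s_\alpha)$, and
\item[(b)] some homomorphism $P\to Y_{n+2}$ sends $s_\beta$ to $y_\beta$ for all $\beta\le\alpha$.
\end{enumerate}
Let $\alpha\le\kappa$, and suppose $y_\beta$ has been chosen for all $\beta<\alpha$. The conditions
\[
c(s_\beta)=y_\beta \qquad (\beta<\alpha)
\]
on a homomorphism $c : P\to Y_{n+2}$ are linear equations in the values of $c$ on a basis of $P$. Each finite subsystem is solvable, by (b) for its largest index. So (F2) gives a solution $c$. By (a), the map $b-dc$ lies in $Y(S_\alpha)$, and its boundary is $z$. When $\alpha=\kappa$, this shows that $z$ is a boundary in $Y(S)$, as required.

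When $\alpha<\kappa$, we must still choose $y_\alpha$. As $\alpha+1<\kappa$, we have $z=db'$ with $b'\in Y(S_{\alpha+1})$. Then $b-dc-b'$ is a cycle of $Y(S_\alpha)$, so it equals $de$ with $e\in Y(S_\alpha)$. Put $y_\alpha=(c+e)(s_\alpha)$. The map $c+e$ satisfies (b), and (a) holds because $b-d(c+e)=b'$ vanishes on $s_\alpha$.
\end{proof}

Resolutions as in the next proposition are known to exist; see~\cite{EGO17} and~\cite{Ban16}. We obtain them from a tower of the kind used for dual Brown representability, as in~\cite{Mod12}.

\begin{proposition}\label{prop-tower}
Every complex $N$ fits into a degreewise split exact sequence $0\to J\to F\to N\to0$ in which $F$ is pure acyclic, $J\in\dwPI$, and $\homcomplex(X,J)$ is acyclic for every pure acyclic $X$.
\end{proposition}

\begin{proof}
Apply $(-)^{++}$ and $\delta$ to complexes degreewise. Set $F^0=N$ and
\[
F^{k+1}=\Sigma^{-1}\Cone\bigl(\delta : F^k\to (F^k)^{++}\bigr).
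\]
The projection $p : F^{k+1}\to F^k$ is a degreewise split epimorphism with kernel $I^k=\Sigma^{-1}(F^k)^{++}$, and $\delta p$ is null homotopic. Let $F=\varprojlim F^k$ and $J=\ker(F\to N)$. As graded modules, $F=N\oplus J$ and $J=\prod_kI^k$. So $J\in\dwPI$ by (F3).

Let $M$ be finitely presented. A presentation of $M$ describes $\Hom_R(M,L)$, naturally in the module $L$, as the kernel of a matrix $L^u\to L^v$. Since $(-)^{++}$ is exact, it commutes with this kernel and with homology. Hence the map induced by $\Hom_R(M,\delta)$ on $H=H_n\Hom_R(M,F^k)$ is the evaluation $H\to H^{++}$, which is injective. As $\delta p$ is null homotopic, $\Hom_R(M,p)$ vanishes on homology. By (F5), $\Hom_R(M,F)=\varprojlim\Hom_R(M,F^k)$ is acyclic. So $F$ is pure acyclic by (F1).

Now let $X$ be pure acyclic. Each $I^k$ is isomorphic to the character dual $C^+$ of a complex $C$, so $\homcomplex(X,I^k)\cong(X\otimes C)^+$ is acyclic. The complex $J^k=\ker(F^k\to N)$ is an iterated degreewise split extension of $I^0,\dots,I^{k-1}$, so $\homcomplex(X,J^k)$ is acyclic too. The maps $J^{k+1}\to J^k$ are degreewise split epimorphisms, and (F5) shows that $\homcomplex(X,J)=\varprojlim\homcomplex(X,J^k)$ is acyclic.
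\end{proof}

\begin{corollary}\label{cor-affine-orthogonal}
If $X$ is pure acyclic and $Y\in\dwPI$, then $\homcomplex(X,Y)$ is acyclic.
\end{corollary}

\begin{proof}
Take $0\to J\to F\to Y\to0$ as in Proposition~\ref{prop-tower}. The components $F_n\cong J_n\oplus Y_n$ are pure injective, so $F$ is contractible by Proposition~\ref{prop-contractible}. Thus $\homcomplex(X,J)$ and $\homcomplex(X,F)$ are acyclic, and hence so is $\homcomplex(X,Y)$.
\end{proof}

\begin{corollary}\label{cor-affine-precover}
For either pair $(\class{A},\class{B})$, every complex $N$ fits into a degreewise split exact sequence $0\to B\to A\to N\to0$ with $A\in\class{A}$ and $B\in\class{B}$.
\end{corollary}

\begin{proof}
For the first pair this is Proposition~\ref{prop-tower}. For the second, let $E$ be the cone of a map $P\to N$ as in (F4). It is acyclic, and there is a degreewise split sequence $0\to N\to E\to\Sigma P\to0$. Take $0\to J\to F\to E\to0$ as in Proposition~\ref{prop-tower}. Since $F$ and $E$ are acyclic, $J\in\exPI$. Let $A\subseteq F$ be the preimage of $N$. It is the kernel of the degreewise split epimorphism $F\to\Sigma P$ between K-flat complexes, so it is K-flat. The required sequence is $0\to J\to A\to N\to0$.
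\end{proof}

\section{From modules to quasi-coherent sheaves}\label{sec-sheaves}

For the rest of the paper we fix an open affine cover $U_1,\dots,U_r$ of $\X$. Given an open affine $j : U\to\X$, we identify sheaves on $U$ with $\OO(U)$-modules. The functor $M\mapsto M(U)$ is then left adjoint to $j_*$. For any open affine $V$, the intersection $U\cap V$ is affine, and so
\begin{equation}\label{eq-direct-image}
(j_*N)(V)=\OO(U\cap V)\otimes_{\OO(U)}N.
\end{equation}
In particular $j_*$ is exact, it preserves direct sums, and $(j_*N)(U)=N$. The following lemma collects standard consequences.

\begin{lemma}\label{lemma-local}
Let $j : U\to\X$ be an open affine, and let $\class{A}$ be $\Epur$ or $\KF$.
\begin{enumerate}
\item Extension and restriction of scalars along a flat ring homomorphism $R\to R'$ both preserve $\class{A}$.
\item If a complex of sheaves $X$ is in $\class{A}$, then so is $X(U)$. Conversely, $X\in\class{A}$ if $X(U_i)\in\class{A}$ for all $i$.
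\item $j_*$ has a right adjoint $j^!$, and both $j_*$ and $j^!$ preserve pure injectives.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the isomorphisms $C\otimes_{R'}(R'\otimes_RN)\cong C\otimes_RN$ and $C\otimes_RN'\cong(C\otimes_RR')\otimes_{R'}N'$. For (2), use $(C\otimes X)(U)\cong C(U)\otimes_{\OO(U)}X(U)$. Every complex $C'$ of $\OO(U)$-modules occurs as $C(U)$, namely for $C=j_*C'$, which is acyclic if $C'$ is.

For (3), let $R=\OO(U)$ and $j^!M=\Hom_{\X}(j_*R,M)$, with $R$ acting through $j_*R$. The natural map $\Hom_{\X}(j_*N,M)\to\Hom_R(N,j^!M)$ is bijective for $N=R$. Both sides take colimits in $N$ to limits, so it is bijective for all $N$. By (1), (2) and~\eqref{eq-direct-image}, the functors $M\mapsto M(U)$ and $j_*$ preserve pure acyclic complexes, and in particular pure short exact sequences. So their right adjoints $j_*$ and $j^!$ preserve pure injectives.
\end{proof}

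We now use the \v{C}ech resolution, as in~\cite{Hos15}, \cite[Theorem~3.3]{CET21} and~\cite{EGO23}, but treat its terms by means of $j^!$.

\begin{proposition}\label{prop-orthogonal}
If $X$ is a pure acyclic complex of sheaves and $Y$ is a complex of pure injective sheaves, then $\homcomplex(X,Y)$ is acyclic.
\end{proposition}

\begin{proof}
For a sheaf $M$, let $\class{C}^p(M)$ be the direct sum of the sheaves $j_*(M(U))$ over the open affines $U=U_{i_0}\cap\dots\cap U_{i_p}$ with $i_0<\dots<i_p$. Consider the \v{C}ech resolution
\[
0\to M\to\class{C}^0(M)\to\cdots\to\class{C}^{r-1}(M)\to0.
\]
Its sections over $U_i$ form a contractible complex of $\OO(U_i)$-modules, by the usual homotopy that inserts the index $i$. So it is pure acyclic by Lemma~\ref{lemma-local}(2), and each $\Hom(-,Y_n)$ keeps it exact. Letting $M$ run through the components of $X$ and taking products, we get an exact sequence of complexes
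\[
0\to\homcomplex(\class{C}^{r-1}(X),Y)\to\cdots\to\homcomplex(\class{C}^0(X),Y)\to\homcomplex(X,Y)\to0.
\]
Every term before $\homcomplex(X,Y)$ is a finite sum of complexes
\[
\homcomplex(j_*(X(U)),Y)\cong\homcomplex(X(U),j^!Y).
\]
These are acyclic by Lemma~\ref{lemma-local} and Corollary~\ref{cor-affine-orthogonal}. As the sequence is finite, $\homcomplex(X,Y)$ is acyclic as well.
\end{proof}

The next construction is the one used for flat sheaves in~\cite[Lemma~A.1]{EP15}. See~\cite{Pos22} for a general treatment of such gluing.

\begin{proposition}\label{prop-precover}
For either pair $(\class{A},\class{B})$, every complex of sheaves $X$ fits into a degreewise split exact sequence $0\to B\to A\to X\to0$ with $A\in\class{A}$ and $B\in\class{B}$.
\end{proposition}

\begin{proof}
We construct degreewise split epimorphisms $X^r\to\cdots\to X^1\to X^0=X$, each with kernel in $\class{B}$, such that $X^i(U_k)\in\class{A}$ whenever $k\le i$. Then $X^r\in\class{A}$ by Lemma~\ref{lemma-local}(2), and $X^r\to X$ has kernel in $\class{B}$.

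Given $X^{i-1}$, let $j$ be the inclusion of $U_i$, and take a sequence
\begin{equation}\label{eq-local}
0\to B\to A\to X^{i-1}(U_i)\to0
\end{equation}
of complexes of $\OO(U_i)$-modules as in Corollary~\ref{cor-affine-precover}. Apply $j_*$ and pull back along the unit $X^{i-1}\to j_*(X^{i-1}(U_i))$. This gives a degreewise split sequence
\begin{equation}\label{eq-global}
0\to j_*B\to X^i\to X^{i-1}\to0.
\end{equation}
Here $j_*B\in\class{B}$, since $j_*$ is exact and preserves pure injectives. The unit is an isomorphism over $U_i$, so $X^i(U_i)\cong A\in\class{A}$.

Let $k<i$ and $V=U_i\cap U_k$. Extending scalars in~\eqref{eq-local} to $\OO(V)$ gives a degreewise split sequence
\[
0\to(j_*B)(U_k)\to\OO(V)\otimes_{\OO(U_i)}A\to X^{i-1}(V)\to0.
\]
The last two terms come from $A$ and from $X^{i-1}(U_k)$ by extension of scalars, so they are in $\class{A}$. Hence $(j_*B)(U_k)$ is in $\class{A}$ over $\OO(V)$, and therefore over $\OO(U_k)$ by Lemma~\ref{lemma-local}(1). Taking sections of~\eqref{eq-global} over $U_k$ now shows $X^i(U_k)\in\class{A}$.
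\end{proof}

\section{The two cotorsion pairs and the derived categories}\label{sec-main}

All complexes in this section are complexes of sheaves on $\X$. We write $K(\X)$ for their homotopy category and $\class{D}(\X)$ for their derived category. The pure and the K-flat derived categories are the Verdier quotients
\[
\class{D}_{\otimes\textnormal{-pur}}(\X)=K(\X)/\Epur
\qquad\text{and}\qquad
\class{D}_{\textnormal{K-flat}}(\X)=K(\X)/\KF.
\]
What remains is formal. The argument for the following lemma goes back to Spaltenstein~\cite[Sections~5 and~6]{Spa88}; its first step is also~\cite[Proposition~5.2]{EGO23}.

\begin{lemma}\label{lemma-derived-hom}
If $X$ is K-flat and $Y\in\dwPI$, then the map
\[
\Hom_{K(\X)}(X,Y)\to\Hom_{\class{D}(\X)}(X,Y)
\]
is bijective. In particular, $\Hom_{K(\X)}(X,Y)=0$ if $Y\in\exPI$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop-precover}, any complex $C$ fits into a degreewise split sequence $0\to B\to A\to C\to0$ with $A$ K-flat and $B$ acyclic. If $W$ is both acyclic and K-flat, then $A\otimes W$ and $B\otimes W$ are acyclic, and hence so is $C\otimes W$. Thus $W$ is pure acyclic.

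It follows that a quasi-isomorphism $s : X'\to X$ with $X'$ K-flat has a pure acyclic cone. By Proposition~\ref{prop-orthogonal}, composition with $s$ is then a bijection $\Hom_{K(\X)}(X,Y)\to\Hom_{K(\X)}(X',Y)$. Now $\Hom_{\class{D}(\X)}(X,Y)$ is the colimit of the groups $\Hom_{K(\X)}(C,Y)$ over all quasi-isomorphisms $C\to X$. Those with K-flat source are cofinal, because the map $A\to C$ above is a quasi-isomorphism. This proves the lemma.
\end{proof}

Let $\Ch(\X)_\otimes$ be the exact category of complexes with the degreewise pure short exact sequences, and let $\Ext^1_\otimes$ be its Yoneda Ext. Recall that two classes $(\class{A},\class{B})$ form a \emph{complete cotorsion pair} if each is the $\Ext^1_\otimes$-orthogonal of the other, and every $X$ fits into degreewise pure exact sequences
\begin{equation}\label{eq-approximations}
0\to B\to A\to X\to0 \qquad\text{and}\qquad 0\to X\to B'\to A'\to0
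\end{equation}
with $A,A'\in\class{A}$ and $B,B'\in\class{B}$. We let $K(\PI)$, $K_{ac}(\PI)$ and $K(\KF\cap\dwPI)$ be the full subcategories of $K(\X)$ on $\dwPI$, $\exPI$ and $\KF\cap\dwPI$.

\begin{theorem}[{\cite[Theorem~6.6]{EGO23}}]\label{theorem-main}
For a quasi-compact and semiseparated scheme $\X$, both $(\Epur,\dwPI)$ and $(\KF,\exPI)$ are complete cotorsion pairs in $\Ch(\X)_\otimes$. Moreover, the quotient functors restrict to triangle equivalences
\begin{gather*}
K(\PI)\cong\class{D}_{\otimes\textnormal{-pur}}(\X),\qquad
K_{ac}(\PI)\cong\class{D}_{\textnormal{K-flat}}(\X),\\
K(\KF\cap\dwPI)\cong\class{D}(\X).
\end{gather*}
\end{theorem}

\begin{proof}
Let $(\class{A},\class{B})$ be either pair, and let $A\in\class{A}$ and $B\in\class{B}$. A degreewise pure extension with kernel $B$ is degreewise split, so
\[
\Ext^1_\otimes(A,B)\cong\Hom_{K(\X)}(A,\Sigma B).
\]
This group vanishes, by Proposition~\ref{prop-orthogonal} for the first pair and by Lemma~\ref{lemma-derived-hom} for the second.

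The first sequence in~\eqref{eq-approximations} is given by Proposition~\ref{prop-precover}. We obtain the second by Salce's argument~\cite{Sal79}. Let $j_i$ be the inclusion of $U_i$, and consider the natural maps
\[
e_n : X_n\to I_n=\bigoplus_{i=1}^r (j_i)_*\bigl(X_n(U_i)^{++}\bigr).
\]
Over $U_i$, the $i$th component of $e_n$ is $\delta$. So $e_n$ is a pure monomorphism into a pure injective, by (F3) and Lemma~\ref{lemma-local}. Let $D$ be the contractible complex with $D_n=I_n\oplus I_{n-1}$ and $d(u,v)=(v,0)$. Then $D\in\class{B}$, and the maps $(e_n,e_{n-1}d)$ define a degreewise pure exact sequence $0\to X\to D\to Q\to0$. Take $0\to B''\to A'\to Q\to0$ as in Proposition~\ref{prop-precover}, and let $B'=D\times_QA'$. The pullback $0\to X\to B'\to A'\to0$ is degreewise pure. The other pullback $0\to B''\to B'\to D\to0$ is degreewise split, so $B'\in\class{B}$.

If $\Ext^1_\otimes(X,-)$ vanishes on $\class{B}$, the first sequence in~\eqref{eq-approximations} splits, and so $X\in\class{A}$. If $\Ext^1_\otimes(-,X)$ vanishes on $\class{A}$, the second splits, and so $X\in\class{B}$. Thus $(\class{A},\class{B})$ is a complete cotorsion pair.

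Since $K(\X)$ has no nonzero maps from $\class{A}$ to $\class{B}$, the quotient functor $K(\X)\to K(\X)/\class{A}$ is fully faithful on the triangulated subcategory $\class{B}$, by the calculus of fractions. Proposition~\ref{prop-precover} puts any $X$ in a triangle $B\to A\to X\to\Sigma B$, so $X\cong\Sigma B$ in the quotient. This gives the first two equivalences.

The third functor is fully faithful by Lemma~\ref{lemma-derived-hom}. By Proposition~\ref{prop-precover} for the second pair, every complex is quasi-isomorphic to a K-flat complex $X$. The triangle for the first pair then gives a map $X\to\Sigma B$ with $\Sigma B\in\dwPI$ and with pure acyclic cone. So $\Sigma B$ is K-flat and quasi-isomorphic to $X$, and the functor is essentially surjective.
\end{proof}

\end{document}
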